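# Strong translation discreteness of Garside groups from one least common multiple

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of S. J. Lee's theorem that Garside groups are strongly translation discrete. Conjugating $g$ by the least common multiple of the elements $g^n\Delta^{-\lceil\rho|n|\rceil}$, for a suitable $\rho>0$, makes all powers of $g$ short at once. Both parts of the theorem follow. The proof starts from the definition of a Garside group.

## 1. Introduction

Let $X$ be a finite set of semigroup generators of a group $G$, with word length $|\cdot|_X$. The *translation number* of $g\in G$ is
$$t_X(g)=\lim_{n\to\infty}\frac{|g^n|_X}{n}.$$
The limit exists by subadditivity.

**Theorem (Lee [12]).** *Every Garside group $G$ is strongly translation discrete. That is, for every finite set $X$ of semigroup generators:*

*(a) for every real $r$, the elements $g$ with $t_X(g)\le r$ lie in finitely many conjugacy classes;*

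*(b) every element $g$ of infinite order has $t_X(g)>0$.*

### Previous work

Bestvina [2] proved the weaker property of translation discreteness for Artin groups of finite type. Charney, Meier and Whittlesey [4] extended this to Garside groups with a tame Garside element. I know of two routes to the full theorem.

*Summit sets.* Lee [12] puts a Garside structure on $\mathbb Z\ltimes G^n$ and analyses cycling, decycling and super summit sets in that group. This gives an inequality for the summit infima of powers, from which (a) follows. For (b) he cites the biautomaticity of Garside groups [5] and a theorem of Gersten and Short [8]. E.-K. Lee and S. J. Lee [11] later proved that translation numbers with respect to the simple elements are rational with bounded denominators. They use Lee's inequality and the nonemptiness of stable super summit sets.

*Injective metric spaces.* Garside groups are Helly, by Huang and Osajda [10], and so act geometrically on injective metric spaces [3]. Haettel [9] gave a lattice-theoretic construction of such actions. Injective spaces have equivariant barycentres, so stable translation length equals infimal displacement; see Abbott, Hagen, Petyt and Zalloum [1, §2]. The theorem then follows from properness and cocompactness. This last deduction is short, but it rests on the construction of the space, its injectivity, and the existence of barycentres.

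### What is new

The contribution is the Lemma in §3 and the resulting proof of the Theorem. The Lemma writes down a conjugating element and checks it by one chain of inequalities. The same formula gives both (a) and (b).

The proof uses no normal forms, summit sets, automatic structures, or auxiliary groups or spaces, and it assumes no tameness. Its only inputs are three standard properties of the prefix order, which §2 derives from the definition. A reader who knows Garside groups can go directly to §3. Section 4, which is not needed for the Theorem, recovers Lee's inequality and his additive length bound by the same method.

The idea has precedents. In the folklore proof that Garside groups are torsion-free, an element $g$ of order $n$ fixes $1\vee g\vee\dots\vee g^{n-1}$; compare Dehornoy [6]. Taking the supremum or infimum of a rescaled orbit is a familiar device in nonlinear Perron–Frobenius theory; see [7]. Pigeonhole arguments like the one used for (b) appear in [11, §4] and [1, §2].

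## 2. The prefix order

We use the definition in [12]. An *atom* of a monoid $M$ is an element $a\neq1$ such that $a=bc$ implies $b=1$ or $c=1$. The monoid is *atomic* if it is generated by its atoms and, for each element, the factorizations of that element into atoms have bounded length.

A *Garside monoid* is a finitely generated, cancellative, atomic monoid $M$ such that:

- left and right divisibility are lattice orders on $M$;
- there is an element $\Delta\in M$ whose left divisors and right divisors form the same set $\mathcal D$, and $\mathcal D$ generates $M$.

The elements of $\mathcal D$ are called *simple*. A *Garside group* is the group of fractions $G\supseteq M$ of a Garside monoid.

For $a,b\in G$, write $a\le b$ if $a^{-1}b\in M$. This is a partial order extending left divisibility on $M$. We have $\Delta^k\le\Delta^l$ whenever $k\le l$. For integers $k\ge0$, put
$$B_k=\{a\in G:\ \Delta^{-k}\le a\le\Delta^k\}.$$

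**(F1)** *The order is invariant under left multiplication by $G$ and under right multiplication by powers of $\Delta$.*

*Proof.* Left invariance is clear. Since the left and right divisors of $\Delta$ coincide, the maps $s\mapsto s^{-1}\Delta$ and $s\mapsto\Delta s^{-1}$ send $\mathcal D$ into itself. So do their squares, $s\mapsto\Delta^{-1}s\Delta$ and $s\mapsto\Delta s\Delta^{-1}$. Hence $\Delta^{-1}M\Delta=M$, which is the right invariance. ∎

In particular,
$$a\le\Delta^k\ \text{ and }\ b\le\Delta^l\quad\Longrightarrow\quad ab\le a\Delta^l\le\Delta^{k+l},\tag{1}$$
and the same holds with all inequalities reversed.

**(F2)** *The sets $B_0\subseteq B_1\subseteq\cdots$ are finite and exhaust $G$. They satisfy $B_kB_l\subseteq B_{k+l}$ and $B_k^{-1}=B_k$.*

*Proof.* The product rule follows from (1). By (F1), $a\le\Delta^k$ is equivalent to $\Delta^{-k}\le a^{-1}$, so $B_k^{-1}=B_k$. Since $B_1$ contains the generating set $\mathcal D$, the sets $B_k$ exhaust $G$.

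The set $\Delta^kB_k$ consists of the left divisors of $\Delta^{2k}$ in $M$. By atomicity, these are products of boundedly many atoms. There are finitely many atoms, because every generating set of $M$ contains them all. So $B_k$ is finite. ∎

**(F3)** *Every nonempty finite subset of $G$ has a join, that is, a least upper bound.*

*Proof.* The subset lies in some $B_k$. After left multiplication by $\Delta^k$, we may assume that it lies in $M$. All its upper bounds then lie in $M$, so its least common multiple in $M$ is its join in $G$. ∎

The multiplications in (F1) are order automorphisms, so they preserve joins.

## 3. Proof of the Theorem

The Lemma says that finitely many exceptions to a subadditive bound can be conjugated away.

**Lemma.** *Let $f\colon\mathbb Z\to\mathbb Z$ satisfy $f(0)=0$ and $f(m+n)\le f(m)+f(n)$. Let $g\in G$, and suppose that $g^n\le\Delta^{f(n)}$ for all but finitely many $n\in\mathbb Z$. Then $g$ has a conjugate $h$ such that $h^m\le\Delta^{f(m)}$ for all $m\in\mathbb Z$.*

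*Proof.* Put $u_n=g^n\Delta^{-f(n)}$. All but finitely many $u_n$ satisfy $u_n\le1=u_0$. So
$$x=\bigvee_{n\in\mathbb Z}u_n$$
exists by (F3): it is the join of $u_0$ and the finitely many exceptions. For all $m,n\in\mathbb Z$, subadditivity and (F1) give
$$g^mu_n=u_{m+n}\,\Delta^{f(m+n)-f(n)}\ \le\ u_{m+n}\,\Delta^{f(m)}\ \le\ x\,\Delta^{f(m)}.$$
Taking the join over $n$ yields $g^mx\le x\Delta^{f(m)}$. So $h=x^{-1}gx$ has the required property. ∎

*Proof of the Theorem.* Choose an integer $c\ge1$ with $X\subseteq B_c$. By (F2), both $g^n$ and $g^{-n}$ lie in $B_{c|g^n|_X}$.

Let $\rho>c\,t_X(g)$ be real. Then $c|g^n|_X\le\rho n$ for all large $n$, so the Lemma applies to the subadditive function $f(n)=\lceil\rho|n|\rceil$. It gives a conjugate $h$ of $g$ with $h^{\pm m}\le\Delta^{\lceil\rho m\rceil}$ for all $m\ge0$. Equivalently,
$$h^m\in B_{\lceil\rho m\rceil}\qquad\text{for all }m\ge0.\tag{2}$$

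(a) Fix a positive integer $k>cr$. If $t_X(g)\le r$, take $\rho=k$ and $m=1$ in (2). Then $g$ is conjugate into the finite set $B_k$.

(b) Let $N$ be the cardinality of $B_1$. If $t_X(g)<1/(cN)$, take $\rho=1/N$ in (2). Then $1,h,\dots,h^N$ all lie in $B_1$, so two of them coincide, and $g$ has finite order. Thus every element of infinite order has $t_X(g)\ge1/(cN)>0$. ∎

## 4. Lee's estimates

Lee obtains (a) through two estimates of independent interest. We show that the method above gives these too.

For nontrivial $G$, let $\inf_s(g)$ be the largest $k$ such that some conjugate of $g$ is $\ge\Delta^k$. Lee's inequality [12, Theorem 6.1(1)] is
$$\inf\nolimits_s(g)\ \le\ \frac{\inf_s(g^n)}{n}\ <\ \inf\nolimits_s(g)+1\qquad(n\ge1).$$
It follows from the next statement by taking $k=\inf_s(g)$ and $k=\inf_s(g)+1$.

**Proposition 1.** *Let $n\ge1$ and $k\in\mathbb Z$. Then $g$ has a conjugate $\ge\Delta^k$ if and only if $g^n$ has a conjugate $\ge\Delta^{nk}$.*

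*Proof.* The forward implication follows from the reversed form of (1). For the converse, we may assume after conjugation that $\Delta^{nk}\le g^n$. Put $v_i=g^{-i}\Delta^{ik}$ and $x=v_0\vee\dots\vee v_{n-1}$. Since $v_n\le1=v_0$,
$$g^{-1}x\Delta^k=v_1\vee\dots\vee v_n\le x.$$
Hence $\Delta^k\le x^{-1}gx$. ∎

Write $|\cdot|_{\mathcal D}$ and $t_{\mathcal D}$ for word length and translation number with respect to $\mathcal D\cup\mathcal D^{-1}$. The next bound is the consequence of [12, Theorem 7.1] that Lee uses to prove (a).

**Proposition 2.** *Every $g\in G$ has a conjugate $h$ with $|h|_{\mathcal D}\le t_{\mathcal D}(g)+2$.*

*Proof.* Put $t=t_{\mathcal D}(g)$, and choose $n\ge1$ with $|g^n|_{\mathcal D}<n(\lfloor t\rfloor+1)$. Write $g^n$ as a shortest word, with $p$ letters from $\mathcal D$ and $q$ letters from $\mathcal D^{-1}$. By (1), $g^n\le\Delta^p$ and $g^{-n}\le\Delta^q$. Division with remainder then gives an integer $C$ such that
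$$g^j\le\Delta^{p\lfloor j/n\rfloor+C}\quad\text{and}\quad g^{-j}\le\Delta^{q\lfloor j/n\rfloor+C}\qquad\text{for all }j\ge0.$$

Put $k=\lfloor p/n\rfloor+1$ and $l=\lfloor q/n\rfloor+1$. Then $k+l\le\lfloor (p+q)/n\rfloor+2\le t+2$. Since $k>p/n$ and $l>q/n$, the Lemma applies to $f(j)=\max(kj,-lj)$. It gives a conjugate $h$ with $h\le\Delta^k$ and $h^{-1}\le\Delta^l$.

The elements $y_i=1\vee h\Delta^{-i}$ satisfy $y_k=1$ and $y_{i+1}\le y_i\le y_{i+1}\Delta$. Hence each $y_{i+1}^{-1}y_i$ is simple, and $y_0=1\vee h$ is a product of $k$ simple elements. Likewise $1\vee h^{-1}$ is a product of $l$ simple elements. Finally $h\,(1\vee h^{-1})=1\vee h$, so $|h|_{\mathcal D}\le k+l\le t+2$. ∎
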